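\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,booktabs,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Tr}{Tr}

\title{Large Sidon sets from subfields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subset of $\F_2^t$ is a Sidon set if no four distinct elements of it add up to zero.
For $t=2n-1$ with $n$ not divisible by $5$, the best infinite families of such sets
had size at most $2^{n-1}+2^{n/2}+O(1)$.
We construct explicit Sidon sets of size $2^{n-1}+2^{(n+1)/2}-1$ for every $n\equiv 3 \pmod 4$,
which enlarges the second term by a factor $\sqrt2$.
In dimension $21$ the lower bound rises from $1069$ to $1087$.
The sets consist of the whole graph of the cube function on $\F_{2^{n-1}}$
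and a second block lying over the subfield of index two.
We prove that no second block over this subfield is larger.
As a consequence we obtain, for infinitely many numbers of check bits,
binary linear codes of minimum distance $5$ that are longer than those known before.
\end{abstract}

\noindent\textbf{Mathematics Subject Classification (2020)} Primary: 11B13, 94B05. Secondary: 94D10.

\section{Introduction}

How many binary vectors of length $t$ can be chosen so that any two of them
can be recovered from their sum?
Sets with this property are named after Sidon, who studied them in the integers.
For general groups we refer to Babai and S\'os \cite{BS}.

\begin{defn}
A set $M\subseteq\F_2^t$ is a \emph{Sidon set} if $m_1+m_2+m_3+m_4\neq0$
whenever $m_1,m_2,m_3,m_4\in M$ are distinct.
The largest size of a Sidon set in $\F_2^t$ is denoted by $s(t)$.
\end{defn}

The value $s(t)$ is known for $t\le 11$, the last of these cases being due to Grauman \cite{G}.
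For larger $t$ the gap between the bounds is widest in odd dimensions,
and these are the subject of this note.
Brouwer and Tolhuizen \cite{BT} proved that $s(2n-1)\le 2^n-2$ for $n\ge4$,
whereas all known infinite families reach only about half of this bound.

The classical constructions come from BCH codes, see \cite[p.~586]{MS} and \cite{N}.
In $\F_2^{2n-1}$ they give $2^{n-1}+2^{n/2}$ points for even $n$
and $2^{n-1}+2^{(n-1)/2}$ points for odd $n$.
Larger sets were found by Czerwinski and Pott \cite{CP} with the help of the following functions.

\begin{defn}
A function $F\colon\F_2^n\to\F_2^n$ is \emph{almost perfect nonlinear} (APN)
if its graph $\{(x,F(x)):x\in\F_2^n\}$ is a Sidon set. Its \emph{linearity} is
\[
\mathcal L(F)=\max_{a,\;b\ne0}\Bigl|\sum_{x\in\F_2^n}(-1)^{a\cdot x+b\cdot F(x)}\Bigr|.
\]
\end{defn}

They showed that a suitable affine hyperplane cuts a Sidon set of size
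$2^{n-1}+\mathcal L(F)/2$ out of the graph of an APN function $F$.
A sporadic function gives $s(15)\ge192$ in this way,
and the inverse function gives an infinite family for odd $n$.
Thornburgh \cite{T} enlarged the sets of this family by one point.
Recently K\"olsch \cite{K} determined the linearity of the Dobbertin function,
which exists when $5$ divides $n$.
The situation can be summarised as follows.

\begin{rem}\label{rem:known}
To our knowledge, the best infinite families of Sidon sets in $\F_2^{2n-1}$ had size
\[
\begin{cases}
2^{n-1}+2^{n/2} & \text{for $n$ even and } 5\nmid n,\\
2^{n-1}+2\left\lfloor (2^{n/2+1}+1)/4\right\rfloor+1 & \text{for $n$ odd and } 5\nmid n,\\
2^{n-1}+2^{3n/5-1}+2^{2n/5-1} & \text{for } 5\mid n,\ n\ge10.
\end{cases}
\]
In the first two cases the size is at most $2^{n-1}+2^{n/2}+3/2$.
\end{rem}

A different method goes back to Chen \cite{C}.
It keeps an entire APN graph in one hyperplane and places further points in the parallel hyperplane.
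Batten, Davidson and Storme \cite{BDS} found restrictions on the fields
over which Chen's particular choice of these points succeeds.
The work closest to ours is that of Grauman and Sobolev \cite{GS}.
They describe the admissible second blocks for quadratic APN functions in terms of affine fibres,
and they give two explicit examples, which show $s(13)\ge86$ and $s(17)\ge284$.
Their examples use seven and five fibres.

We use the same two-block framework, but index the fibres by a whole subfield.
This leads to an infinite family, with
\[
s(2n-1)\ \ge\ 2^{n-1}+2^{(n+1)/2}-1\qquad\text{for all } n\equiv3\pmod4 .
\]
This exceeds the size in Remark~\ref{rem:known} for every such $n$ that is not divisible by $5$.

Section~\ref{sec:blocks} contains two elementary ways of enlarging a Sidon set.
In Section~\ref{sec:traces} we find a large set that shares no pair sum
with the graph of the cube function.
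In Section~\ref{sec:new} we select a Sidon set from it and show that the selection is optimal.
The resulting codes are given in Section~\ref{sec:codes},
and Section~\ref{sec:summary} compares the new sizes with the earlier ones.

\section{Sidon sets in parallel hyperplanes}\label{sec:blocks}

For a subset $A$ of an $\F_2$-vector space we write
\[
D(A)=\{a+a' : a,a'\in A,\ a\ne a'\}.
\]
Thus $A$ is Sidon exactly when each element of $D(A)$ arises from only one unordered pair.

The first statement is Chen's criterion \cite{C} in the language of Sidon sets,
see also \cite[Theorem 2]{GS} and \cite[Lemma 2.8]{G}.
We give the short proof.

\begin{prop}\label{prop:blocks}
Let $A$ and $B$ be subsets of an $\F_2$-vector space $V$.
Then $(A\times\{0\})\cup(B\times\{1\})$ is a Sidon set in $V\times\F_2$
if and only if $A$ and $B$ are Sidon sets and $D(A)\cap D(B)=\emptyset$.
\end{prop}

\begin{proof}
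If four distinct points add up to zero, an even number of them have last coordinate $1$.
If this number is $0$ or $4$, the relation takes place inside $A$ or inside $B$.
If it is $2$, the relation says that an element of $D(A)$ equals an element of $D(B)$.
Conversely, each of these three situations produces four distinct points with sum zero.
\end{proof}

The second statement almost doubles the size of a Sidon set, provided that a large enough
direct summand is available. The underlying idea, to give different fibres disjoint pair sums,
also appears in \cite[Theorem 6]{GS}.

\begin{prop}\label{prop:double}
Let $V$ and $U$ be $\F_2$-vector spaces, let $N\subseteq V$ be a Sidon set,
and let $u\colon N\to U$ be a bijection. Then
\[
\{(p,0):p\in N\}\cup\{(p,u(p)):p\in N\}
\]
is a Sidon set of size $2|N|-1$ in $V\times U$.
\end{prop}

\begin{proof}
Exactly one $p\in N$ has $u(p)=0$, which gives the size.
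Suppose that four distinct points of the set add up to zero,
and let $p_1,\dots,p_4$ be their first coordinates.
Since $N$ is Sidon, two of these agree, say $p_1=p_2$. Then also $p_3=p_4$.
At most two points share a first coordinate.
Hence $p_1\ne p_3$, and the four points are
$(p_1,0)$, $(p_1,u(p_1))$, $(p_3,0)$ and $(p_3,u(p_3))$.
Their sum is $(0,u(p_1)+u(p_3))$, which is nonzero because $u$ is injective.
This is a contradiction.
\end{proof}

\section{Traces and subfields}\label{sec:traces}

For a finite field $E$ of characteristic $2$, let $\Tr_E\colon E\to\F_2$ be the absolute trace and let
\[
G_E=\{(x,x^3):x\in E\}\subseteq E\times E .
\]
The following facts are classical. The Sidon property was already used by Lindstr\"om \cite{L}.

\begin{prop}\label{prop:cube}
The set $G_E$ is a Sidon set, and
\[
D(G_E)=\{(a,b)\in E\times E : a\ne0,\ \Tr_E(b/a^3)=\Tr_E(1)\}.
\]
\end{prop}

\begin{proof}
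Distinct points of $G_E$ have distinct first coordinates, so every $(a,b)\in D(G_E)$ has $a\neq0$.
Fix $a\ne0$ and write $x=az$. Then
\[
x^3+(x+a)^3=a^3(z^2+z+1).
\]
The pairs of points with sum $(a,b)$ therefore correspond to the pairs $\{z,z+1\}$
of solutions of $z^2+z=b/a^3+1$.
There is one such pair if $b/a^3+1$ has trace $0$, and none otherwise.
\end{proof}

From now on let
\[
K=\F_{2^m}\subseteq L=\F_{2^{2m}},
\]
and let $T\colon L\to K$, $T(y)=y+y^{2^m}$, be the relative trace.
It is $K$-linear with kernel $K$, and $\Tr_L=\Tr_K\circ T$.
In particular $\Tr_L(1)=0$, whereas $\Tr_K(1)\equiv m \pmod 2$.
For odd $m$ the condition in Proposition~\ref{prop:cube} thus takes opposite forms over the two fields.
Our construction rests on this change of parity.

\begin{cor}\label{cor:subfield}
Let $a\in K$ and $b\in L$. Then $(a,b)\in D(G_L)$ if and only if
$a\neq0$ and $\Tr_K\bigl(T(b)/a^3\bigr)=0$.
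\end{cor}

\begin{proof}
For nonzero $a\in K$ we have $\Tr_L(b/a^3)=\Tr_K\bigl(T(b)/a^3\bigr)$.
Now apply Proposition~\ref{prop:cube} with $E=L$.
\end{proof}

Suppose that $m$ is odd, and let $\omega\in L$ satisfy $\omega^2+\omega+1=0$.
Since $2^m\equiv2\pmod 3$, we have $T(\omega)=\omega+\omega^2=1$.
Hence $L=K\oplus\omega K$, and $T(u+\omega v)=v$ for $u,v\in K$.

\begin{prop}\label{prop:Y}
Let $m$ be odd and let
\[
Y=\{(x,\ \omega x^3+u): x,u\in K\}\subseteq L\times L .
\]
Then $D(Y)\cap D(G_L)=\emptyset$.
\end{prop}

\begin{proof}
Let $(a,b)$ be the sum of two distinct points $(x,\omega x^3+u)$ and $(y,\omega y^3+v)$ of $Y$.
If $a=0$, then $(a,b)\notin D(G_L)$.
Otherwise $x\neq y$, and
\[
(a,T(b))=(x+y,\ x^3+y^3)\in D(G_K).
\]
Proposition~\ref{prop:cube} with $E=K$ gives $\Tr_K\bigl(T(b)/a^3\bigr)=\Tr_K(1)=1$.
By Corollary~\ref{cor:subfield}, $(a,b)\notin D(G_L)$.
\end{proof}

\begin{cor}\label{cor:main}
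Let $m$ be odd and let $B$ be a Sidon subset of $Y$.
Then $\F_2^{4m+1}$ contains a Sidon set of size $2^{2m}+|B|$.
\end{cor}

\begin{proof}
We have $D(B)\subseteq D(Y)$.
By Propositions \ref{prop:cube} and \ref{prop:Y},
we may apply Proposition~\ref{prop:blocks} with $V=L\times L$ and $A=G_L$.
\end{proof}

\section{New construction}\label{sec:new}

The set $Y$ has $2^{2m}$ elements, as many as the subspace $\{0\}\times L$,
which also shares no pair sum with $G_L$.
By the trivial bound, a Sidon subset of that subspace has at most $\sqrt2\cdot2^m+1$ points.
But $Y$ is not a subspace. It is the product of a Sidon set and a subspace of the same size,
which is the situation of Proposition~\ref{prop:double}.

\begin{thm}\label{thm:main}
Let $m$ be odd. Then
\[
M=\{(x,\ x^3,\ 0):x\in L\}\ \cup\ \{(x,\ \omega x^3+\varepsilon x,\ 1):x\in K,\ \varepsilon\in\F_2\}
\]
is a Sidon set of size $2^{2m}+2^{m+1}-1$ in $L\times L\times\F_2\cong\F_2^{4m+1}$.
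Consequently,
\[
s(2n-1)\ \ge\ 2^{n-1}+2^{(n+1)/2}-1\qquad\text{for all } n\equiv3\pmod 4 .
\]
\end{thm}

\begin{proof}
Apply Proposition~\ref{prop:double} with $V=K\times K$, $N=G_K$, $U=K$
and the bijection $u(x,x^3)=x$. It shows that
\[
\{(x,x^3,\varepsilon x):x\in K,\ \varepsilon\in\F_2\}
\]
is a Sidon set of size $2^{m+1}-1$ in $K^3$.
The map $K^3\to L\times L$, $(x,v,w)\mapsto(x,\omega v+w)$, is $\F_2$-linear,
and it is injective because $L=K\oplus\omega K$. So the image
\[
B=\{(x,\ \omega x^3+\varepsilon x):x\in K,\ \varepsilon\in\F_2\}
\]
is a Sidon set of the same size.
It is contained in $Y$, and $M=(G_L\times\{0\})\cup(B\times\{1\})$
is the Sidon set constructed in Corollary~\ref{cor:main}.
For the last assertion put $n=2m+1$.
\end{proof}

For $m=1$ we obtain $7$ points in $\F_2^5$, which is the maximum.
The first dimension in which the theorem improves the lower bound is $21$,
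where \cite{CP} gave $1068$ and \cite{T} gave $1069$.

\begin{cor}
There is a Sidon set of size $1087$ in $\F_2^{21}$.
\end{cor}

In general, for $n\equiv3\pmod4$ with $5\nmid n$, the gain over Remark~\ref{rem:known} is at least
\[
(\sqrt2-1)\,2^{n/2}-\tfrac52 .
\]

\begin{rem}
To reach the size in Theorem~\ref{thm:main} by the hyperplane method of \cite{CP},
one would need an APN function on $\F_2^n$ with linearity at least $2^{(n+3)/2}-2$.
For odd $n$, the inverse function has linearity at most $2^{n/2+1}+1$,
and quadratic APN functions have linearity $2^{(n+1)/2}$.
Both values are too small when $n\ge7$.
\end{rem}

Next we show that the second block cannot be improved
as long as its first coordinates stay in the subfield.
The competing blocks need not lie in $Y$.

\begin{thm}\label{thm:optimal}
Let $m\ge1$ and $B\subseteq K\times L$.
If $(G_L\times\{0\})\cup(B\times\{1\})$ is a Sidon set, then $|B|\le2^{m+1}-1$.
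For odd $m$ this bound is attained.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:blocks}, $B$ is a Sidon set and $D(B)\cap D(G_L)=\emptyset$.
For $c\in K$ let
\[
B_c=\{(x,y)\in B:T(y)=c\},\qquad k_c=|B_c| .
\]
Let $(a,b)$ be the sum of two distinct points of $B_c$.
Then $a\in K$ and $T(b)=0$.
If $a\ne0$, Corollary~\ref{cor:subfield} gives $(a,b)\in D(G_L)$, which is excluded.
Hence $(a,b)$ is a nonzero element of $\{0\}\times K$.

Since $B$ is Sidon, different pairs have different sums. Therefore
\[
\sum_{c\in K}\binom{k_c}{2}\le2^m-1 .
\]
Every integer $k\ge0$ satisfies $k\le1+\binom k2$, and so
\[
|B|=\sum_{c\in K}k_c\le2^m+(2^m-1).
\]
For odd $m$, equality holds for the block in Theorem~\ref{thm:main}.
\end{proof}

\section{Linear codes}\label{sec:codes}

A binary $[\ell,k,d]$-code is a $k$-dimensional subspace of $\F_2^\ell$
whose nonzero vectors have minimum weight $d$. It has $\ell-k$ check bits.
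If a Sidon set contains $0$, then no sum of one, two, three or four of its
distinct nonzero elements vanishes.
These elements are therefore the columns of a parity-check matrix
of a code with $d\ge5$, see for instance \cite[Section 5]{CP}.

\begin{thm}\label{thm:codes}
For every odd $m\ge3$ there is a binary linear $[\ell,\ \ell-4m-1,\ 5]$-code of length
\[
\ell=2^{2m}+2^{m+1}-2 .
\]
In particular, there is a $[1086,1065,5]$-code.
\end{thm}

\begin{proof}
The set $M$ of Theorem~\ref{thm:main} contains $0$.
Its nonzero elements define a code of length $\ell$ with $d\ge5$.

We first show that $M$ spans $L\times L\times\F_2$.
For $a\in L\setminus\{0\}$ let $H_a=\{b\in L:\Tr_L(b/a^3)=0\}$.
By Proposition~\ref{prop:cube}, the span of $G_L$ contains $\{a\}\times H_a$,
and hence also $\{0\}\times H_a$.
Since $m\geq3$, some nonzero $a$ has $a^3\ne1$.
Then $H_a$ and $H_1$ are distinct hyperplanes of $L$, so the span contains $\{0\}\times L$.
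As $G_L$ projects onto the first coordinate, it spans $L\times L$.
The second block supplies the last coordinate.
Thus the code has exactly $4m+1$ check bits.

It remains to find a word of weight $5$.
Because $\binom{2^{2m}}{3}>2^{4m}$, two different $3$-element subsets of $G_L$ have the same sum.
They are disjoint, since otherwise two or four distinct points of $G_L$ would add up to zero.
This gives six distinct elements $x_i\in L$ with $\sum x_i=\sum x_i^3=0$.
Both equations remain true if every $x_i$ is replaced by $x_i+h$, for any fixed $h\in L$.
Taking $h=x_6$ leaves five nonzero columns with sum zero.
\end{proof}

With $21$ check bits, the sets of \cite{CP} and \cite{T} give the lengths $1067$ and $1068$.
Adding an overall parity check to the codes of Theorem~\ref{thm:codes}
gives $[\ell+1,\ \ell-4m-1,\ 6]$-codes.

\section{Summary and table}\label{sec:summary}

For every $t\equiv5\pmod8$ we have constructed a Sidon set in $\F_2^t$ of size
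\[
2^{(t-1)/2}+2^{(t+3)/4}-1 .
\]
Table~\ref{tab:sizes} lists the first cases.
In dimension $13$ the sporadic set of size $86$ from \cite{GS} is larger.
When $t\equiv29\pmod{40}$, the Dobbertin function gives larger sets.
In all other dimensions $t\equiv5\pmod8$ with $t\ge21$,
the new sets are the largest known to us.

The method does not cover all odd dimensions.
It needs a subfield of index two and of odd degree,
since for even $m$ the trace in the proof of Proposition~\ref{prop:Y} is $0$.
It also leaves the leading term unchanged:
we do not know whether $s(2n-1)\ge(1+c)2^{n-1}$ holds
for some $c>0$ and infinitely many $n$.
By Theorem~\ref{thm:optimal}, any larger second block for $G_L$
has to use first coordinates outside $K$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}lrrrrrr@{}}
\toprule
$t$ & 5 & 13 & 21 & 29 & 37 & 45\\
\midrule
Classical size & 6 & 72 & 1056 & 16512 & 262656 & 4196352\\
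Inverse function \cite{CP} & 6 & 74 & 1068 & 16564 & 262868 & 4197200\\
Thornburgh \cite{T} & & 75 & 1069 & 16565 & 262869 & 4197201\\
Dobbertin function \cite{CP,K} & & & & 16672 & & \\
Sporadic sets \cite{CP,GS} & 7 & 86 & & & & \\
\midrule
Theorem~\ref{thm:main} & 7 & 79 & \textbf{1087} & 16639 & \textbf{263167} & \textbf{4198399}\\
\bottomrule
\end{tabular}
\caption{Sizes of Sidon sets in $\F_2^t$ for $t\equiv5\pmod8$. New lower bounds are in bold.}
\label{tab:sizes}
\end{table}

\end{document}
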